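\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\A{{\cal A}}\def\N{{\cal N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A classification of the algebraic Kowalewski separations of the Clebsch integrable system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fedorov, Magri and Skrypnyk reduced the Clebsch system to quadratures by exhibiting one algebraic solution of the Kowalewski separability conditions. Their coordinates commute, are eight-valued, and live on two curves of genus 3. We determine all algebraic solutions with commuting roots, for nonzero area integral. There are two main results. The first is that, up to a shift of the angle variables, the solutions are labelled by pairs of nonzero vectors in $\Q^2$, and that every label occurs. Each separation curve is one of the two known curves or their common covering of genus 9. The second is a formula for the least number of sheets of a separation whose label is given up to a common factor. It shows that the separating polynomial is never rational on the phase space, and that eight sheets are optimal when the two separation relations differ.
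\end{abstract}

\section{Introduction}

The Clebsch case of the Kirchhoff equations has been separated in several ways. Weber \cite{Web} treated the zero level of the area integral, and K\"otter \cite{Kot} the general motion, both on curves of genus 2. Marikhin and Sokolov \cite{MaSo} obtained a partial separation. Magri and Skrypnyk \cite{MaSk} and Fedorov, Magri and Skrypnyk \cite{FMS1,FMS2} solved the Kowalewski separability conditions and found canonical coordinates on two different curves $C$ and $K$ of genus 3. Skrypnyk then found symmetric separations, in which the curves coincide \cite{Sk1,Sk2}, and both kinds of separation for an extension of the system (see \cite{Sk3}). These works construct particular separations, the recent ones from an ansatz for an auxiliary vector field. Here we make no ansatz and ask which separations exist.

\medskip
Let $(\a,\b,\g)$ be a cyclic permutation of $(1,2,3)$ and let $j_1,j_2,j_3$ be distinct. The phase space $\C^6$ carries the Lie--Poisson bracket of $e(3)$,
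$$\{S_\a,S_\b\}=S_\g,\qquad \{S_\a,T_\b\}=\{T_\a,S_\b\}=T_\g ,$$
the remaining brackets being zero. The integrals are $C_1=\sum S_\a T_\a$ and the coefficients of
$$g(x)=\sum_\a (x+j_\a)S_\a^2+(x+j_\b)(x+j_\g)T_\a^2=K_1x^2+H_px+H_s .$$
We fix a symplectic leaf $M=\{C_1=e,\ K_1=f\}$ with $ef\ne0$, and denote its symplectic form by $\Omega$. We put $h=(H_s,H_p)$, $X_s=\{H_s,\cdot\}$ and $X_p=\{H_p,\cdot\}$. The times of these fields are $t_s,t_p$.

By an \emph{algebraic separation} we mean a pair of algebraic functions $x_1,x_2$ on $M$ such that $x_1,x_2,H_s,H_p$ are independent and
\begin{equation}\label{Kow}
X_sx_1+x_2X_px_1=0,\qquad X_sx_2+x_1X_px_2=0,\qquad \{x_1,x_2\}=0 .
\end{equation}
These are the three Kowalewski conditions of \cite{MaSk}, written for the roots of the separating polynomial. The \emph{number of sheets} is the degree of the field $\C(M)(x_1,x_2)$ over $\C(M)$, that is, the number of values of the ordered pair at a generic point.

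To describe the answer, set
$$\Phi=(x+j_1)(x+j_2)(x+j_3),\qquad R^2=\Phi,\qquad w_\pm^2=g\pm2eR ,$$
and, for a nonzero vector $n=(a,b)\in\Q^2$,
\begin{equation}\label{eta}
\eta_n=\frac{aw_+-bw_-}{2iR},\qquad
\rho_n=\frac{\partial\eta_n}{\partial H_s}=\frac1{4iR}\Big(\frac a{w_+}-\frac b{w_-}\Big).
\end{equation}
A change of branches permutes $a,b$ and changes their signs. We call two vectors \emph{equivalent} if they are related in this way. The function $y=\eta_n$ satisfies
\begin{equation}\label{rel}
\big(4\Phi y^2+(a^2+b^2)g+2(a^2-b^2)eR\big)^2=4a^2b^2\,(g^2-4e^2\Phi).
\end{equation}
Let $\Gamma_n$ be the smooth compact curve with function field $\C(x,\eta_n)$, for generic $h$. It is $C$ if $ab=0$, it is $K$ if $a^2=b^2$, and otherwise it is a curve $\Gamma$ of genus 9 that does not depend on $n$.

\begin{theorem}\label{T1}
{\rm(i)} For every algebraic separation there are nonzero vectors $n_1,n_2\in\Q^2$, unique up to equivalence, such that the functions $y_k=\eta_{n_k}(x_k)$ satisfy
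$$\Omega=dy_1\wedge dx_1+dy_2\wedge dx_2 .$$
The equations of motion take the form
\begin{equation}\label{quad}
\sum_{k=1}^2\rho_{n_k}(x_k)\,dx_k=dt_s,\qquad
\sum_{k=1}^2x_k\,\rho_{n_k}(x_k)\,dx_k=dt_p ,
\end{equation}
with holomorphic differentials on $\Gamma_{n_1}$ and $\Gamma_{n_2}$. We call $(n_1,n_2)$ the \emph{type} of the separation.

{\rm(ii)} Every pair of nonzero vectors in $\Q^2$ is the type of an algebraic separation.

{\rm(iii)} Two separations of the same type differ locally by a shift of the angle variables by the gradient of a function of $H_s,H_p$.
\end{theorem}

The main result of \cite{FMS1} is the existence of a separation of the single type $((1,0),(1,1))$. Its coordinates are defined on an eight-fold covering of the phase space. Our second theorem explains the number eight.

Write a type as $n_k=r(a_k,b_k)$, where $r\in\Q_{>0}$ and $a_1,b_1,a_2,b_2$ are integers without a common divisor. Let $\varepsilon_k=1$ if $\Gamma_{n_k}$ has genus 3, and $\varepsilon_k=2$ if it has genus 9. Let $\kappa=2$ if $a_1+b_1$ and $a_2+b_2$ are both even, and $\kappa=1$ otherwise. Put
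\begin{equation}\label{d}
d=4m_1m_2,\qquad m_k=\frac{\varepsilon_k(a_k^2+b_k^2)}{\kappa}.
\end{equation}

\begin{theorem}\label{T2}
Let $(e,f)$ be generic. Every algebraic separation of type $(n_1,n_2)$ has at least $d$ sheets. For $r=1/8$ there is one with exactly $d$ sheets.
\end{theorem}

\begin{corollary}\label{Cor}
Let $(e,f)$ be generic.
\begin{enumerate}
\item The polynomial $(x-x_1)(x-x_2)$ of an algebraic separation is never rational on $M$. It can be two-valued.
\item If $n_1$ and $n_2$ are not equivalent, there are at least 8 sheets. Up to order, equivalence and a common factor, exactly two types attain this bound: the type $((1,0),(1,1))$ of \cite{FMS1}, and $((2,0),(1,1))$.
\item If the curve of genus 9 occurs, there are at least 40 sheets, and this bound is attained.
\end{enumerate}
\end{corollary}

Several ingredients are borrowed. The local form of a solution of \eqref{Kow} is due to \cite{MaSk}. The divisor used in Section 3 is given by Sklyanin's recipe \cite{Skl} for the known elliptic Lax matrix \cite{Bel}. Linear combinations of conjugate eigenvalues are the standard way of producing spectral curves from one Galois covering \cite{Don}, and multiplication of divisors was used to produce canonical transformations in \cite{Ts}. The main new step is the converse: the periods of the system leave no other choice. It was suggested by the invertibility of the Radon transform of sheaves \cite{Bry}, but our proof is direct.

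\medskip
Section 2 reduces the problem to a statement about periods, Proposition \ref{rigid}. Section 3 constructs angle variables. Theorem \ref{T1} is proved in Section 4, and Theorem \ref{T2} with its corollary in Section 5. Section 6 comments on the scope of the results. The Appendix is devoted to Proposition \ref{rigid}.

\section{The Kowalewski conditions and the periods}

Consider the plane with coordinates $(x,F)$, and let $\ell_h$ be the line $F=H_s+xH_p$. Since $g=fx^2+F$ on $\ell_h$, we regard $R,w_\pm,\eta_n,\rho_n$ as algebraic functions of $(x,F)$. Then $\rho_n=\partial\eta_n/\partial F$. For a $\C^2$-valued function $U=(U_s,U_p)$ we abbreviate
$$dH\wedge dU=dH_s\wedge dU_s+dH_p\wedge dU_p .$$
The next statement is essentially Lemma 2.1 of \cite{MaSk}.

\begin{proposition}\label{dens}
Let $x_1,x_2$ be an algebraic separation and put $F_k=H_s+x_kH_p$. There are nonzero algebraic functions $\varrho_1,\varrho_2$ of two variables such that
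\begin{equation}\label{Om}
\Omega=\sum_k\varrho_k(x_k,F_k)\,dF_k\wedge dx_k ,
\end{equation}
and $\varrho_k(x_k,F_k)\in\C(M)(x_1,x_2)$. On the level sets of $h$,
\begin{equation}\label{dt}
(dt_s,dt_p)=\sum_k\varrho_k(x_k,F_k)\,(1,x_k)\,dx_k .
\end{equation}
Conversely, if algebraic functions $x_1,x_2$ satisfy \eqref{Om}, they form an algebraic separation.
\end{proposition}

{\it Proof.} The functions $x_1,F_1,x_2,F_2$ are local coordinates. Given $\{x_1,x_2\}=0$, the first two equations \eqref{Kow} say that $\{F_2,x_1\}=\{F_1,x_2\}=0$. They also give
$$\{F_1,F_2\}=H_p\,(X_sx_2+x_1X_px_2)=0 .$$
Hence $\Omega=\sum\varrho_k\,dF_k\wedge dx_k$ with $\varrho_k=1/\{F_k,x_k\}\in\C(M)(x_1,x_2)$. Since $d\Omega=0$, the function $\varrho_k$ depends only on $x_k,F_k$. Formula \eqref{dt} follows from $dF_k\wedge dx_k=(dH_s+x_k\,dH_p)\wedge dx_k$.

Conversely, \eqref{Om} shows that $x_1,F_1,x_2,F_2$ are independent and that $x_1,F_1$ commute with $x_2,F_2$. This gives \eqref{Kow}. $\square$

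\medskip
Thus our definition covers every algebraic St\"ackel separation with relations $H_s+x_k(q_k,p_k)H_p=F_k(q_k,p_k)$ in which $x_k,F_k$ are independent functions of the $k$-th Darboux pair.

\paragraph{The three curves.} Let $E$ be the elliptic curve $R^2=\Phi$, and let
$$C:\quad w^2=g+2eR .$$
If $\Psi=g^2-4e^2\Phi$ has simple roots, $C$ is a double covering of $E$ with four ramification points, and has genus 3. Let $\sigma$ be its involution $w\mapsto-w$.

Let $\Gamma$ be the curve with coordinates $(x,R,w_+,w_-)$. For generic $h$ it is a $(\Z/2)^2$-covering of $E$ with eight branch points, so it has genus 9. A point $P\in\Gamma$ has two images in $C$,
$$P^+=(x,R,w_+),\qquad P^-=(x,-R,w_-).$$
The Galois group of $\Gamma$ over the $x$-line is dihedral of order 8. It is generated by the sign changes $\sigma_\pm$ of $w_\pm$ and by $\tau:(R,w_+,w_-)\mapsto(-R,w_-,w_+)$.

This group acts on $n$ by signed permutations, and $n$, $\eta_n$, $\rho_n$ have the same stabilizer. Therefore $\C(x,\eta_n)=\C(x,\rho_n)$, and $\Gamma_n$ is isomorphic to $C=\Gamma/\sigma_-$, to $K=\Gamma/\tau$, or to $\Gamma$, as stated in the Introduction. The involution $\tau$ fixes two points over each of $x=-j_1,-j_2,-j_3,\infty$, so $K$ has genus 3. By \eqref{rel} its equation is $\Phi y^4+gy^2+e^2=0$.

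\paragraph{Example 1.} Put $w=w_+$ and $W=(w_++w_-)/\sqrt2$. The differentials in the quadratures of \cite{FMS1} are
$$\frac{dx}{w(w^2-g)}=\frac{2i}e\,\rho_{(1,0)}\,dx,\qquad
\frac{\sqrt2\,dx}{W(W^2-g)}=\frac{2i}e\,\rho_{(-1,-1)}\,dx .$$
The vector fields of \cite{FMS1} are ours multiplied by $-1/2$. So that separation has type $((1,0),(1,1))$. $\square$

\paragraph{The period lattice.} The components of
$$\omega=\frac{(1,x)\,dx}{4iRw}$$
form a basis of the $\sigma$-odd holomorphic differentials on $C$. Their period vectors form a lattice $\Lambda=\Lambda(h)$ in $\C^2$, and $\C^2/\Lambda$ is the quotient of the Jacobian of $C$ by that of $E$.

We use the standard symplectic basis $\g_1,\g_2,\g_3,\g_4,\sigma\g_3,\sigma\g_4$ of $H_1(C,\Z)$ (\cite[Ch.~V]{Fay}, \cite{FMS2}). Here $\g_1\cdot\g_2=\g_3\cdot\g_4=1$, the cycles $\g_1,\g_2$ are odd, and $\g_3,\g_4$ project to a basis of $H_1(E,\Z)$. With $V_l=\oint_{\g_l}\omega$ we have
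$$\Lambda=\langle V_1,V_2,V_3,V_4\rangle\ \supset\ \Lambda':=\langle V_1,V_2,2V_3,2V_4\rangle .$$
The sublattice $\Lambda'$ consists of the periods over the cycles that project to zero in $H_1(E,\Z)$. These cycles are generated by those of the form $c-\sigma c$, where $c$ is a path whose ends are ramification points.

On $\Gamma$ we have
\begin{equation}\label{omn}
\omega_n:=\rho_n\,(1,x)\,dx=a\,\omega(P^+)+b\,\omega(P^-).
\end{equation}
So $\omega_n$ is holomorphic and its periods lie in $\Lambda\otimes\Q$.

\medskip
Let $\varrho$ be any algebraic function of $(x,F)$. By Bertini's theorem it defines an irreducible curve over a generic line $\ell_h$. We call $\varrho$ \emph{admissible} if, for all $h$ outside a proper algebraic subset, $\varrho\,(1,x)\,dx$ is holomorphic on the smooth compact model of this curve and has all its periods in $\Lambda(h)\otimes\Q$. Neither condition changes when the curve is replaced by a finite covering.

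\begin{proposition}\label{rigid}
The nonzero admissible functions are exactly the functions $\rho_n$, $n\in\Q^2\setminus\{0\}$.
\end{proposition}

The proof is given in the Appendix.

\section{Angle variables}

Let $\cal E$ be the elliptic curve $v_\a^2=x+j_\a$, $\a=1,2,3$. It covers $E$ by $R=v_1v_2v_3$, and $dz=dx/(2R)$ is its holomorphic differential. The Lax vector
$$L_\a=v_\a S_\a+v_\b v_\g T_\a\qquad\text{satisfies}\qquad \sum_\a L_\a^2=g+2eR .$$
Expanding in components, one checks that
\begin{equation}\label{Lax}
X_pL=2N^p\times L,\qquad X_sL=2N^s\times L,
\end{equation}
where
$$N^p_\a=v_\a T_\a,\qquad N^s_\a=v_\b v_\g S_\a+v_\a(x+j_\b+j_\g)T_\a .$$
Indeed, the first components of both sides of the two equations are, respectively,
\begin{gather*}
2v_1(j_2-j_3)T_2T_3+2v_2v_3(S_3T_2-S_2T_3),\\
2v_1(j_3-j_2)(S_2S_3-j_1T_2T_3)+2v_2v_3(j_3S_3T_2-j_2S_2T_3).
\end{gather*}

Let $M^\circ\subset M$ be the open set where $T_2^2+T_3^2\ne0$ and $\Psi$ has simple roots. For $m\in M^\circ$, the function $B=L_2+iL_3$ has double poles at the four infinite points of $\cal E$, hence eight zeros. At each zero, $(x,R,L_1)$ is a point of $C$. These points form a divisor $D(m)$ of degree 8 on $C$. Choose a ramification point $Q\in C$ and put
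$$u(m)=\sum_{P\in D(m)}\int_Q^P\omega\ \in\ \C^2/\Lambda(h).$$
The choice of $Q$ is immaterial, since $2\int_Q^{Q'}\omega\in\Lambda$ for any other ramification point $Q'$. The map $u$ is algebraic.

\begin{proposition}\label{angle}
On $M^\circ$ we have $X_su=(4,0)$, $X_pu=(0,4)$ and $\Omega=\frac14\,dH\wedge du$.
\end{proposition}

{\it Proof.} By continuity it suffices to prove the first two equations at a generic point of $\C^6$. There the zeros of $B$ are simple, by Bertini's theorem. Also $w=L_1\neq0$ at these zeros, because $B$ does not involve $S_1,T_1$.

If $\dot L=2N\times L$, then $\dot B=2iN_1B-2iL_1(N_2+iN_3)$. Hence a zero of $B$ moves with velocity
$$\dot z=\frac{2iw\,(N_2+iN_3)}{dB/dz}.$$
Since $\omega=(1,x)\,dz/(2iw)$, the vector $\dot u$ is the sum of the residues of
$$(1,x)\,\vartheta,\qquad \vartheta=\frac{N_2+iN_3}{B}\,dz ,$$
at the zeros of $B$. This is minus the sum of the residues at the four infinite points.

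Near such a point take $v=\sqrt x$ with $R\sim v^3$, and put $J=j_1+j_2+j_3$. Then $v_\a=\pm v\,(1+j_\a/2v^2+O(v^{-4}))$, the product of the three signs being $+1$. This gives
$$N^p=\frac Lv+O(1),\qquad N^s=\Big(v+\frac J{2v}\Big)L+O(1),\qquad
dz=\Big(1-\frac J{2v^2}+O(v^{-4})\Big)\frac{dv}{v^2}.$$
Since $B$ has exact order $v^2$, we obtain
$$\vartheta^p=\big(1+O(v^{-1})\big)\frac{dv}{v^3},\qquad
\vartheta^s=\big(1+O(v^{-3})\big)\frac{dv}{v}.$$
The residues of $(1,x)\vartheta^p$ and $(1,x)\vartheta^s$ are therefore $(0,-1)$ and $(-1,0)$. The first two equations follow.

Next, a period $\lambda(h)$ of $\omega$ is the gradient of $\oint\eta_{(1,0)}dx$, so $dH\wedge d\lambda=0$. Hence $dH\wedge du$ is a well-defined closed form on $M^\circ$. The difference $\Omega-\frac14dH\wedge du$ is annihilated by $X_s$ and $X_p$. It therefore equals $\theta\,dH_s\wedge dH_p$, and closedness makes $\theta$ constant along both flows.

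Consider the surface $\Sigma=M\cap\{S_1=T_1=0\}$. It is smooth, and it is Lagrangian because $\{S_1,T_1\}=0$. On $\Sigma\cap M^\circ$ we have $L_1\equiv0$. So $D(m)$ consists of ramification points, $2u$ is a period, and $dH\wedge du$ vanishes on this surface too.

We claim that $h:\Sigma\to\C^2$ is surjective. Suppose that $S_1=T_1=0$ and that all four integrals vanish. The equations $g(-j_2)=g(-j_3)=0$ give
$$S_3^2=(j_2-j_1)T_2^2,\qquad S_2^2=(j_3-j_1)T_3^2 .$$
Together with $S_2T_2=-S_3T_3$ and $T_2^2=-T_3^2$, they force $S=T=0$. So the four quadratic forms define a finite, hence surjective, map $\C^4\to\C^4$, and the claim follows.

Consequently $\theta=0$ on an open part of $\Sigma$ that is transversal to the flows. Then $\theta$ vanishes on an open subset of $M^\circ$. Since $M$ is irreducible, $\theta\equiv0$. $\square$

\section{Construction of all separations}

\paragraph{Necessity.} Let $x_1,x_2$ be an algebraic separation, and let $Y\to M$ be a generically finite covering with function field $\C(M)(x_1,x_2)$. For generic $h$, a component of the level surface $Y_h$ maps dominantly to the product of the two curves defined by $\varrho_1$ and $\varrho_2$ over $\ell_h$.

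Fix a generic point of the second curve. Its preimage in $Y_h$ contains a curve covering the first one. On the smooth compact model of this covering, \eqref{dt} and Proposition \ref{angle} give
$$\varrho_1\,(1,x_1)\,dx_1=\tfrac14\,du ,$$
where $u$ is a holomorphic map to $\C^2/\Lambda$. Hence $\varrho_1$ is admissible, and so is $\varrho_2$.

By Proposition \ref{rigid}, $\varrho_k=\rho_{n_k}$. Then \eqref{Om} reads $\Omega=\sum d\eta_{n_k}\wedge dx_k$, and \eqref{dt} becomes \eqref{quad}. The function $\varrho_k$ is determined by the separation up to the choice of a branch, so $n_k$ is determined up to equivalence. This proves Theorem \ref{T1}(i).

\paragraph{The Abel maps.} Fix a value of $\sqrt f$. Let $O\in\Gamma$ be the point over $x=\infty$ at which $w_+/x=w_-/x=\sqrt f$, and let $O'=O^+=O^-\in C$. For a given type put
$$\A_k(P)=\int_O^P\omega_{n_k},\qquad P\in\Gamma_{n_k},$$
where the integral starts at the image of $O$. Differentiating under the integral sign at fixed $x$, we see that the $H_p$-derivative of the first component of $\A_k$ equals the $H_s$-derivative of the second. Therefore
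\begin{equation}\label{dA}
dH\wedge d\A_k=\rho_{n_k}\,(dH_s+x\,dH_p)\wedge dx=d\eta_{n_k}\wedge dx .
\end{equation}
Let $\Lambda_{12}$ be the group generated by the periods of $\omega_{n_1}$ on $\Gamma_{n_1}$ and of $\omega_{n_2}$ on $\Gamma_{n_2}$. Put $\Lambda^*=\Lambda_{12}+\frac14\Lambda$. This is a lattice commensurable with $\Lambda$.

\paragraph{Existence.} Over the set of generic $h$, let $Y$ consist of the triples $(m,P_1,P_2)$, with $m\in M^\circ$ and $P_k\in\Gamma_{n_k}$, such that
\begin{equation}\label{Y}
\A_1(P_1)+\A_2(P_2)\equiv\tfrac14\,u(m)\pmod{\Lambda^*}.
\end{equation}

The set $Y$ is algebraic. To see this, choose a positive integer $q$ divisible by 4 such that $qn_k=(a_k',b_k')$ is integral, and lift $P_1,P_2$ to $\Gamma$. Consider the linear equivalence on $C$
\begin{equation}\label{lin}
(1-\sigma)\Big[\sum_{k=1}^2\big(a_k'(P_k^+-O')+b_k'(P_k^--O')\big)-\frac q4D(m)\Big]\sim0 .
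\end{equation}
It is an algebraic condition. By Abel's theorem and \eqref{omn}, it is the congruence \eqref{Y} taken modulo $\frac1{2q}\Lambda'$. This lattice contains $\Lambda^*$ with finite index. Distinct torsion points of $\C^2/\Lambda^*$ remain distinct as $h$ varies, so the solutions of \eqref{Y} form an open and closed subset of the solutions of \eqref{lin}. They are therefore a union of components of an algebraic set.

The Jacobian determinant of $\A_1+\A_2$ in the coordinates $x_1,x_2$ is $\rho_{n_1}\rho_{n_2}(x_2-x_1)\not\equiv0$. So this map is surjective and generically finite, and $Y$ has a component that is generically finite and dominant over $M$. On it, locally,
$$\A_1+\A_2=\tfrac14u+\lambda(h),$$
where $\lambda$ is a rational combination of periods. By Proposition \ref{angle} and \eqref{dA},
$$\Omega=\sum_k d\eta_{n_k}(x_k)\wedge dx_k .$$
By Proposition \ref{dens}, the $x$-coordinates of $P_1,P_2$ form an algebraic separation of type $(n_1,n_2)$. This proves Theorem \ref{T1}(ii).

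\paragraph{Uniqueness.} For any separation of type $(n_1,n_2)$, consider locally
$$U=\A_1(P_1)+\A_2(P_2)-\tfrac14u .$$
By \eqref{quad} and Proposition \ref{angle}, $U$ depends only on $h$. By \eqref{dA}, $dH\wedge dU=0$, so $U$ is a gradient. Thus, for two separations of this type, the points of $M$ having the same $(h,P_1,P_2)$ have angle variables $u/4$ that differ by a gradient. This is Theorem \ref{T1}(iii). $\square$

\section{The number of sheets}

\begin{lemma}\label{deg}
The map $\A_1+\A_2:\Gamma_{n_1}\times\Gamma_{n_2}\to\C^2/\Lambda_{12}$ has degree $d$. Moreover, $\Lambda_{12}=r\Lambda$ if $\kappa=1$, and $\Lambda_{12}=r\Lambda'$ if $\kappa=2$.
\end{lemma}

{\it Proof.} Rescaling, we may take $r=1$. A ramified double covering is surjective on $H_1$, so all periods may be computed on $\Gamma$.

We first show that the pairs of periods of $\omega(P^+)$ and $\omega(P^-)$ over a common cycle of $\Gamma$ form the group
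\begin{equation}\label{pairs}
\{(\lambda_+,\lambda_-)\in\Lambda\times\Lambda:\ \lambda_+-\lambda_-\in\Lambda'\}.
\end{equation}
The class in $\Lambda/\Lambda'$ of a period on $C$ is given by the image of the cycle in $H_1(E,\Z/2)$. The two maps $\Gamma\to C\to E$ differ by $R\mapsto-R$, which acts trivially on this group. Hence every pair lies in \eqref{pairs}.

Conversely, every $\lambda_+\in\Lambda$ occurs. Take a path $c$ on $C$ whose ends are ramification points, and lift it to $\tilde c$ on $\Gamma$ through $P\mapsto P^+$. Then $\tilde c-\sigma_+\tilde c$ is a cycle, and its pair of periods is $(\oint_{c-\sigma c}\omega,\,0)$. So $\Lambda'\times0$ occurs, and by symmetry so does $0\times\Lambda'$. This proves the claim.

It follows that the periods of $\omega_{(a,b)}$ form the group $(a+b)\Lambda+a\Lambda'+b\Lambda'$. Since $a_1,b_1,a_2,b_2$ have no common divisor,
$$\Lambda_{12}=\Lambda'+(a_1+b_1)\Lambda+(a_2+b_2)\Lambda .$$
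As $2\Lambda\subset\Lambda'$, this proves the second assertion. In particular $[\Lambda:\Lambda_{12}]=\kappa^2$.

The class of a curve under an Abel map is an element of $\bigwedge^2_{\R}\C^2$. It is the sum of the wedge products of the periods over conjugate cycles of a symplectic basis. For $C$ it is
$$[C]=V_1\wedge V_2+2V_3\wedge V_4,\qquad\text{so}\qquad [C]\wedge[C]=4\,V_1\wedge V_2\wedge V_3\wedge V_4 .$$
The class of $\Gamma$ for $\omega_{(a,b)}$ is a quadratic form in $(a,b)$. It has no mixed term, because the automorphism $\sigma_+$ changes the sign of $a$ only. Each of the two projections to $C$ has degree 2, so the class is $2(a^2+b^2)[C]$. Dividing by the degree of $\Gamma\to\Gamma_{n_k}$, we find
$$[\Gamma_{n_k}]=\varepsilon_k(a_k^2+b_k^2)\,[C].$$
The degree of the sum map is the ratio of $[\Gamma_{n_1}]\wedge[\Gamma_{n_2}]$ to the positive generator of $\bigwedge^4\Lambda_{12}$. This ratio is \eqref{d}. $\square$

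\paragraph{Proof of Theorem \ref{T2}.} We use the algebraic integrability of the Clebsch system (Haine \cite{Hai}; see \cite[Theorem 1]{FMS2}). It states that, for generic values of the four integrals, the level surface $M_h$ is a Zariski open subset of an Abelian surface on which $X_s,X_p$ are translation invariant. Write this surface as $\C^2/\Lambda_M$, with coordinates $t=(t_s,t_p)$. Proposition \ref{angle} gives $\Lambda_M\subset\frac14\Lambda$. So $\Lambda_0=\Lambda_M\cap\Lambda_{12}$ has finite index in both lattices.

Take a separation of type $(n_1,n_2)$, and let $Y$ have function field $\C(M)(x_1,x_2)$. By Proposition \ref{dens} this field contains $\rho_{n_k}(x_k)$. Hence the points $P_k\in\Gamma_{n_k}$ depend rationally on the point of $Y$. On a small open piece of $Y_h$ we have $t=\A_1+\A_2+t_0$, with a constant $t_0$. Consider
$$\Pi=\{(P_1,P_2,t)\in\Gamma_{n_1}\times\Gamma_{n_2}\times\C^2/\Lambda_0:\quad
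t-t_0\equiv\A_1(P_1)+\A_2(P_2)\bmod\Lambda_{12}\}.$$
This is a finite unramified covering of $\Gamma_{n_1}\times\Gamma_{n_2}$. It is connected, because the periods of the product generate $\Lambda_{12}$.

The image of $\Pi$ in $\Gamma_{n_1}\times\Gamma_{n_2}\times\C^2/\Lambda_M$ is thus an irreducible projective surface. It shares an open piece with the image of $Y_h$, so it lies in the closure of that image. By Lemma \ref{deg}, it contains at least $d$ pairs $(P_1,P_2)$ over a generic $t$. So the separation has at least $d$ sheets.

If $r=1/8$, then $\Lambda_{12}\supset\frac18\Lambda'\supset\frac14\Lambda$, and $\Lambda^*=\Lambda_{12}$. By Lemma \ref{deg}, equation \eqref{Y} has exactly $d$ solutions for generic $m$. Each dominant component of the set \eqref{Y} has at least $d$ sheets, by the first part. Hence there is just one such component, and it has $d$ sheets. $\square$

\paragraph{Proof of Corollary \ref{Cor}.} The numbers $m_k$ are positive integers, so $d\ge4$. A rational separating polynomial would give at most two sheets, so there is none. For $n_1=n_2=\frac18(1,0)$ the set \eqref{Y} has four sheets and is invariant under the exchange of $P_1$ and $P_2$. Its polynomial is therefore two-valued.

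Up to equivalence, the small values of $m_k$ are the following:
$$\begin{array}{c|cc}
 & m_k=1 & m_k=2\\ \hline
\kappa=1 & (1,0) & (1,1)\\
\kappa=2 & (1,1) & (2,0)
\end{array}$$
So $d=4$ forces $n_1,n_2$ to be equivalent, and $d=8$ holds exactly for the two types listed. Finally, $\varepsilon_k=2$ implies $a_k^2+b_k^2\ge5\kappa$, hence $m_k\ge10$ and $d\ge40$. Equality holds for $((1,0),(2,1))$. $\square$

\section{Final remarks}

In \cite{FMS1} the Poisson pencil is lifted to a covering of the phase space in order to solve the separability conditions. Corollary \ref{Cor} shows that some covering is unavoidable, and that the one found there has the least degree possible for an asymmetric separation.

The curves $C$ and $K$ are smooth plane quartics, in the coordinates $(x,w)$ and $(x,e/y)$ respectively, and $\Gamma$ covers $C$. So no hyperelliptic curve occurs in Theorem \ref{T1}, in contrast with Weber's case $e=0$.

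The classification concerns complex algebraic solutions of \eqref{Kow}. It says nothing about separations that are not of St\"ackel form in $H_s,H_p$, and it does not decide whether K\"otter's variables commute. For a general type our coordinates are defined by the divisor equation \eqref{lin}. We have not written their separating polynomial in closed form.

\section*{Appendix: Proof of Proposition \ref{rigid}}

By \eqref{omn}, the functions $\rho_n$ are admissible. For the converse, fix a finite Galois extension $\mathbb L$ of $\C(x,F)$ containing $R,w_\pm$ and a given admissible function. Let $G$ be its Galois group. All curves over lines are now taken with respect to $\mathbb L$, and the periods of $\varrho$ are those of $\varrho\,(1,x)\,dx$.

The admissible elements of $\mathbb L$ form a $\Q$-vector space $\N$. It is $G$-stable, because $G$ acts on the curves by automorphisms preserving $x$. It contains the $G$-stable subspace
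$$\N_0=\Q\rho_{(1,0)}+\Q\rho_{(0,1)} .$$
We must show that $\N=\N_0$. The proof compares periods along lines that approach a tangent to the branch curve, and is divided into four lemmas.

\paragraph{Tangent lines.} Let $\cal W$ be an irreducible component of the branch curve of $\mathbb L$ which is not a line. One such component is
$${\cal Z}:\quad (fx^2+F)^2=4e^2\Phi(x).$$
Near a generic point of $\cal W$, with abscissa $x_0$, the curve is a graph $F=\varphi(x)$ with $\varphi''(x_0)\ne0$. By biduality, its tangent at this point has no other tangency with the branch curve. It also avoids any prescribed finite set of points of the projective plane. Consider the parallel lines
$$\ell_t:\quad F=\varphi(x_0)+\varphi'(x_0)(x-x_0)+t .$$
On $\ell_t$ we have $F-\varphi(x)=t-s^2$, where $s$ is a local coordinate centred at $x_0$.

As $\varphi'$ is not constant, we can choose $x_0$ so that the lines $\ell_t$ with small $t\neq0$ avoid any prescribed proper algebraic set of values of $h$. We let $t\to0^+$ and write $\Lambda(t)$ for the lattice attached to $\ell_t$. A period of an admissible function over a continuously varying cycle is a combination of basic periods of $\Lambda(t)$ with \emph{constant} rational coefficients. Indeed, one of the countably many possible analytic relations holds for uncountably many $t$, hence for all.

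A local component of the covering over our point is given by $\zeta^\mu=F-\varphi(x)$. Let $\iota\in G$ generate its inertia group, so that $\iota$ multiplies $\zeta$ by a primitive $\mu$-th root of unity. Lift the segment $-\sqrt t\le s\le\sqrt t$ to this component. The ends of the lift are fixed by $\iota$. Hence the lift minus its image under $\iota$ is a cycle $\g_t$.

For $\varrho\in\N$ put $\tilde\varrho=\varrho-\iota^*\varrho$, and let $\pi_\varrho(t)$ be the period of $\varrho$ over $\g_t$. This is the integral of $\tilde\varrho\,(1,x)\,dx$ over the lifted segment. For $U\in\C^2$ put $\chi(U)=U_p-x_0U_s$.

\begin{lemma}\label{L1}
Let $\tilde\varrho\ne0$, and let $x_0$ lie outside a finite set depending on $\varrho$. There are $\nu>-1$ and $c\ne0$ such that the first component of $\pi_\varrho(t)$ is asymptotic to $c\,t^{\nu+1/2}$, and $\chi(\pi_\varrho(t))=O(t^{\nu+1})$. If $\nu\le-1/2$, the $L^2$ norm of $\tilde\varrho\,dx$ on the curve over $\ell_t$ tends to infinity.
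\end{lemma}

{\it Proof.} Near a generic point of $\cal W$ we have $\tilde\varrho=(F-\varphi)^\nu\,b(x,\zeta)$, with $b$ holomorphic and $b(x_0,0)\ne0$. Since $\tilde\varrho\,dx$ is holomorphic over a generic line, $\nu>-1$. The first two assertions follow from
$$\int_{-\sqrt t}^{\sqrt t}(t-s^2)^\nu ds=t^{\nu+1/2}\int_{-1}^1(1-\xi^2)^\nu d\xi$$
and from $x-x_0=O(\sqrt t)$ on the segment. The squared norm is at least a positive constant times the area integral of $|t-s^2|^{2\nu}$ over a fixed small disc. By Fatou's lemma this tends to infinity when $4\nu\le-2$. $\square$

\begin{lemma}\label{L2}
If ${\cal W}\ne\cal Z$, then $\tilde\varrho=0$ for every $\varrho\in\N$.
\end{lemma}

{\it Proof.} The line $\ell_0$ is transversal to $\cal Z$, so $C$ is smooth at $t=0$. A basis of $\Lambda(t)$ therefore tends to a real basis of $\C^2$. Thus all periods of admissible functions are bounded, and a period that tends to zero vanishes identically.

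Suppose that $\tilde\varrho\neq0$. If $\nu>-1/2$, Lemma \ref{L1} gives a nonzero period tending to zero. If $\nu\le-1/2$, the norm of $\tilde\varrho\,dx$ is unbounded. But Riemann's bilinear relation expresses its square as a fixed Hermitian form in the periods, which are bounded because $\tilde\varrho\in\N$. Both cases are impossible. $\square$

\begin{lemma}\label{L3}
Let ${\cal W}=\cal Z$. Then $\Lambda(t)\otimes\Q$ has a basis $\delta,\delta',\lambda_1,\lambda_2$ with the following properties. The vectors $\delta,\lambda_1,\lambda_2$ have limits at $t=0$, and $\delta(0)$ is a nonzero multiple of $(1,x_0)$. The numbers $\chi(\lambda_1(0))$, $\chi(\lambda_2(0))$ are independent over $\R$. Finally,
$$\delta'=\frac{\log t}{2\pi i}\,\delta+O(1).$$
Moreover, $\tilde\varrho\in\N_0$ for every $\varrho\in\N$.
\end{lemma}

{\it Proof.} Near one point of $E$ over $x_0$, the curve $C$ is $w^2=t-s^2$. So it acquires one node at $t=0$. Its normalization $\hat C$ is a double covering of $E$ with two ramification points, and is connected of genus 2.

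Let $\delta$ be the period over the vanishing cycle, and $\delta'$ the period over a cycle meeting it once. Their behaviour is the standard one for pinching a non-separating cycle \cite[Ch.~III]{Fay}. Let $\lambda_1,\lambda_2$ be the periods over a basis of the two-dimensional odd part of $H_1(\hat C,\Q)$, represented away from the node.

At $t=0$ the differential $\chi(\omega)=(x-x_0)\,dx/(4iRw)$ is nonzero, odd and holomorphic on $\hat C$. Hence its two periods are independent over $\R$. These properties make the four vectors independent over $\Q$, so they form a basis.

Now let $\varrho\in\N$. Choose $x_0$ so that Lemma \ref{L1} applies to all of the countably many functions in $\N_0$ and $\varrho+\N_0$ that are not fixed by $\iota$. Expand the period over $\g_t$ of such a function in the above basis. The coefficient of $\delta'$ is zero, because $\log t$ is not asymptotic to a multiple of a power of $t$. The coefficients of $\lambda_1,\lambda_2$ are then zero, because $\chi$ of the period tends to zero. So the period is a nonzero rational multiple of $\delta$. For a function fixed by $\iota$ the period is zero.

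One of $\rho_{(1,0)},\rho_{(0,1)}$, say $\rho_*$, changes sign under $\iota$. Its period is thus a nonzero rational multiple of $\delta$. Hence $\varrho-q\rho_*$ has zero period over $\g_t$ for some $q\in\Q$. This function must be fixed by $\iota$, and so $\tilde\varrho=2q\rho_*\in\N_0$. $\square$

\begin{lemma}\label{L4}
An admissible function that is branched only along lines is zero.
\end{lemma}

{\it Proof.} Let $\varrho\ne0$ be such a function, and use the curves defined by $\varrho$ itself. Take the lines $\ell_t$ for ${\cal W}=\cal Z$. We may assume that $\ell_0$ passes through no intersection point of the branch lines, the line at infinity included, and that it does not lie in the polar curve of $\varrho$.

The curves over $\ell_t$ then form a topologically trivial family near $t=0$. Their homology has a basis of cycles that stay away from the branch points and the poles. So all periods of $\varrho$ are bounded. By Lemma \ref{L3} they lie in the span of $\delta,\lambda_1,\lambda_2$.

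Fix a small $t>0$. Some nonzero real linear form $U\mapsto\mathrm{Re}(c_1U_s+c_2U_p)$ vanishes on this span. The holomorphic differential $(c_1+c_2x)\varrho\,dx$ then has purely imaginary periods, so it is zero. This is a contradiction. $\square$

\medskip
To conclude, let $G_0$ be the normal subgroup of $G$ generated by the inertia groups over all branch components that are not lines. By Lemmas \ref{L2} and \ref{L3}, $G_0$ acts trivially on $\N/\N_0$. For $\varrho\in\N$, the average $\varrho_0$ of $\varrho$ over $G_0$ is therefore admissible, and $\varrho-\varrho_0\in\N_0$. Being fixed by $G_0$, the function $\varrho_0$ is branched only along lines. By Lemma \ref{L4} it is zero. Hence $\varrho\in\N_0$. $\square$

\begin{thebibliography}{99}

\bibitem{Web} Weber H., \emph{Anwendung der Thetafunctionen zweier Ver\"anderlicher auf die Theorie der Bewegung eines festen K\"orpers in einer Fl\"ussigkeit}, Math. Ann. 14 (1878), 173--206.

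\bibitem{Kot} K\"otter F., \emph{\"Uber die Bewegung eines festen K\"orpers in einer Fl\"ussigkeit I, II}, J. reine angew. Math. 109 (1892), 51--81, 89--111.

\bibitem{MaSo} Marikhin V.G., Sokolov V.V., \emph{Separation of variables on a non-hyperelliptic curve}, Regul. Chaotic Dyn. 10 (2005), 59--70.

\bibitem{MaSk} Magri F., Skrypnyk T., \emph{The Clebsch system}, arXiv:1512.04872.

\bibitem{FMS1} Fedorov Y., Magri F., Skrypnyk T., \emph{A new approach to separation of variables for the Clebsch integrable system. Part I: Reduction to quadratures}, arXiv:2102.03445.

\bibitem{FMS2} Fedorov Y., Magri F., Skrypnyk T., \emph{A new approach to separation of variables for the Clebsch integrable system. Part II: Inversion of the Abel--Prym map}, arXiv:2102.03599.

\bibitem{Sk1} Skrypnyk T., \emph{``Symmetric'' separation of variables for the Clebsch system}, J. Geom. Phys. (2019).

\bibitem{Sk2} Skrypnyk T., \emph{Separation of variables for the Clebsch model: $so(4)$ spectral/separation curves}, J. Geom. Phys.

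\bibitem{Sk3} Skrypnyk T., \emph{Symmetric separation of variables for the extended Clebsch and Manakov models}, SIGMA 21 (2025), 066.

\bibitem{Skl} Sklyanin E.K., \emph{Separation of variables: new trends}, Progr. Theor. Phys. Suppl. 118 (1995), 35--60.

\bibitem{Bel} Belokolos E.D., Bobenko A.I., Enol'skii V.Z., Its A.R., Matveev V.B., \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.

\bibitem{Don} Donagi R., \emph{Spectral covers}, arXiv:alg-geom/9505009.

\bibitem{Ts} Tsiganov A.V., \emph{B\"acklund transformations and divisor doubling}, arXiv:1702.03642.

\bibitem{Bry} Brylinski J.-L., \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem{Fay} Fay J., \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

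\bibitem{Hai} Haine L., \emph{Geodesic flow on $SO(4)$ and Abelian surfaces}, Math. Ann. 263 (1983), 435--472.

\end{thebibliography}
\end{document}
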